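\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainA}{THEOREM A}
\newtheorem*{mainB}{THEOREM B}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Zb}{\bar Z}
\newcommand{\Qb}{\bar Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\supp}{\operatorname{supp}}
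\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Entropy and vanishing viscosity]
{Entropy and vanishing viscosity for space-time periodic
Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing viscosity limit of space-time periodic
Hamilton-Jacobi-Bellman equations whose Aubry set is hyperbolic, or partially
hyperbolic with zero central exponents. If the Aubry set has zero entropy, or
if the Hamiltonian is mechanical, every limit is generated by the support of a
Mather measure that maximizes a pressure. This contains the theorem of Guerra
and S\'anchez-Morgado and frees it from hyperbolicity and from its growth
condition. We also give a real analytic Hamiltonian on the circle, with an
Aubry set made of four hyperbolic periodic orbits, for which the limit does
not exist.
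\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $H:\T^d\times\R^d\times\R\to\R$ is a $C^3$ function with
the following properties.
\begin{description}
\item[Convexity] $H_{pp}>0$ at every point.
\item[Superlinearity] $\inf_{x,t}H(x,p,t)/|p|\to\infty$ as $|p|\to\infty$.
\item[Periodicity] $H$ has period $1$ in $t$.
\item[Completeness] Hamilton's equations define a flow $\psi^t$ on
$\T^d\times\R^d\times\mS^1$ for all times.
\end{description}
We write $L$ for the Legendre transform of $H$. After adding a constant to $H$
we may suppose that the critical value is zero, so that
\begin{equation}\label{HJ}
u_t+H(x,Du,t)=0
\end{equation}
has solutions on $\T^{d+1}=\T^d\times\mS^1$. There may be many of them. By
contrast, for small $\ep>0$ the equation
\begin{equation}\label{HJB}
\phi_t+\ep\Delta\phi+H(x,D\phi,t)=c(\ep)
\end{equation}
determines the number $c(\ep)$ and, up to a constant, the periodic function
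$\phi=\phi_\ep$ (Lemma \ref{lip}). The problem, which goes back to Jauslin,
Kreiss and Moser \cite{JKM}, is to decide which solutions of \eqref{HJ} are
limits of $\phi_\ep$, and whether $\phi_\ep$ converges.

After the work in \cite{JKM}, \cite{Be} and \cite{AIPS}, Guerra and
S\'anchez-Morgado \cite{GS} treated the case in which $H$ obeys a growth
condition and the Aubry set consists of finitely many hyperbolic periodic
orbits. They attach a number $\lambda_i$ to each orbit and show that every
limit is generated by the orbits with the least $\lambda_i$. Thus $\phi_\ep$
converges when there is only one such orbit. Degenerate maxima of a potential
are considered in \cite{Y}. For general autonomous Hamiltonians, Tu and Zhang
\cite{TZ} proved that $c(\ep)=O(\ep)$. Recently Liu, Tran and Yu \cite{LTY}
showed that a tie between two orbits can destroy convergence. Their potentials
are of class $C^k$, for any finite $k$, and the cause is an oscillating term at
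the maxima, which an analytic function cannot have.

We prove two theorems, stated in section \ref{sec:prelim}. THEOREM A replaces
the periodic orbits by an arbitrary hyperbolic set, and allows in addition
central directions with zero exponents. Neither a growth condition nor any
finiteness is assumed. The numbers $\lambda_i$ give way to a functional on
Mather measures in which the entropy appears. THEOREM B shows that a tie can
destroy convergence even when $H$ is real analytic, $d=1$, and the hypotheses
of \cite{GS} on $H$ and on the Aubry set hold.

Entropy has appeared before in problems that are linear, or become linear under
the Hopf-Cole transformation. Kifer \cite{K} obtained a topological pressure as
the small noise limit of a principal eigenvalue. Anantharaman \cite{A} showed,
for mechanical systems and under additional hypotheses, that limits of the
stationary measures associated with \eqref{HJB} obey a variational principle
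for the functional of Example \ref{ex:mech} below. Our argument uses no linear
structure, and it describes the limits of the solutions themselves.

Two questions remain open here. When the entropy is positive and $H_{pp}$ is
not a constant multiple of the identity on the Aubry set, our upper and lower
bounds for $c(\ep)/\ep$ need not agree. Also, the Hamiltonian of THEOREM B has
a time dependent mass, so it does not decide convergence for
$\frac12|p|^2+V$ with $V$ analytic.

\section{Preliminaries and statement of main results}\label{sec:prelim}
Let $F_{s,t}(x,y)$ be the least action $\int_s^tL$ of a curve from $x$ to $y$.
The Peierls barrier is the function on $\T^{d+1}\times\T^{d+1}$ given by
\[h((x,s),(y,t))=\liminf_{n\to\infty,\ n\in\Z}F_{s,t+n}(x,y).\]
Let $\cS^+$ be the set of forward solutions of \eqref{HJ}, that is, of
$u\in C(\T^{d+1})$ with $u(x,s)=\max_y\{u(y,t)-F_{s,t}(x,y)\}$ for $s<t$. Put
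$\pi(x,p,t)=(x,t)$. We use the following facts. For the first two see
\cite{CIS} and \cite{B}. The third is Massart's theorem \cite{Ma}.
\begin{enumerate}
\item[(K1)] $\cS^+$ is the set of periodic viscosity solutions of
$-u_t-H(x,Du,t)=0$. Its elements are equi-Lipschitz, and equi-semiconvex in
$x$. It is closed under bounded suprema and contains the functions
$-h(\cdot,y)$. The barrier is continuous, and $u(y)-u(z)\le h(z,y)$ for
$u\in\cS^+$.
\item[(K2)] Each $u\in\cS^+$ is differentiable in $x$ on
$\cA=\{z:h(z,z)=0\}$. The Aubry set $\cA^*=\{(x,Du(x,t),t):(x,t)\in\cA\}$ is
compact, invariant and independent of $u$. Along its orbits the action equals
the increment of $u$, so they are minimizing and have no conjugate points.
\item[(K3)] There is $u\in C^1(\T^{d+1})$ with $u_t+H(x,Du,t)\le0$, the
inequality being strict outside $\cA$.
\end{enumerate}
The invariant probabilities on $\cA^*$ are the Mather measures, and we denote
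their set by $\fM$. The static classes are the equivalence classes in $\cA$ of
the relation $h(y,z)+h(z,y)=0$. The support of an ergodic $\mu\in\fM$ projects
into one of them. Let $f$ be the restriction of $\psi^1$ to the slice $t=0$,
let $\mu_0$ be the $f$-invariant probability induced there by $\mu\in\fM$, and
let $\ent(\mu)$ be the Kolmogorov-Sinai entropy of $(f,\mu_0)$.

The derivative $D\psi^t$ is always taken with respect to $(x,p)$. For
$\theta\in\cA^*$ and an integer $n\ne0$, the vectors that $D\psi^n(\theta)$
sends into $\{0\}\times\R^d$ form the graph of a symmetric matrix
$G_n(\theta)$, continuous in $\theta$. As $n\to+\infty$, $G_n$ increases to a
limit $G$ and $G_{-n}$ decreases to a limit $G^-\ge G$. The graphs of these
bounded measurable functions are invariant. They are the Green bundles (see
\cite{CI}, \cite{Ar}; the construction involves only the Jacobi equation). For
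$\mu\in\fM$ and $\beta>0$ define
\[\lambda(\mu)=-\int\tr G\,d\mu,\qquad
\cP_\beta(\mu)=\frac2\beta\,\ent(\mu)-\lambda(\mu).\]
Let $\beta_-$ and $\beta_+$ be the least and the greatest eigenvalue of
$H_{pp}$ over $\cA^*$. Our hypothesis on the dynamics is the following.
\begin{enumerate}
\item[(PH)] Over $\cA^*$ there is a continuous $D\psi^t$-invariant splitting
$\R^{2d}=E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted, $E^u$
uniformly expanded, and $\|D\psi^t|E^c\|\le C_\eta e^{\eta|t|}$ for all
$\eta>0$ and $t\in\R$.
\end{enumerate}
The ranks need only be locally constant, and may be zero.

\begin{mainA}
\begin{enumerate}
\item[(i)] With no assumption on the Aubry set,
\[\liminf_{\ep\to0}\frac{c(\ep)}\ep\ge\sup_{\fM}\cP_{\beta_+}.\]
\item[(ii)] Assume {\rm(PH)}, and let $\phi_{\ep_j}\to\phi_0$ uniformly, with
$\ep_j\to0$. Then there is $\mu\in\fM$ such that
$\limsup_j c(\ep_j)/\ep_j\le\cP_{\beta_-}(\mu)$ and
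\begin{equation}\label{rep}
\phi_0(z)=\max\{\phi_0(y)-h(z,y):y\in\pi(\supp\mu)\}.
\end{equation}
\item[(iii)] Assume {\rm(PH)}, and that either $\cA^*$ has zero topological
entropy or $\beta_-=\beta_+$. Write $\cP=\cP_{\beta_-}=\cP_{\beta_+}$. Then
\[\lim_{\ep\to0}\frac{c(\ep)}\ep=\max_\fM\cP,\]
and every limit $\phi_0$ satisfies \eqref{rep} for some maximizer $\mu$ of
$\cP$. If all the maximizers lie over the static class of a point $y$, as
happens when the maximizer is unique, then
$\phi_\ep-\phi_\ep(y)\to-h(\cdot,y)$ uniformly.
\end{enumerate}
\end{mainA}

\begin{mainB}
There are numbers $s,P\in(0,\infty)$, with $s<\frac12$, and a real analytic
function $b$ on $\T^2$ with the following property. The Aubry set of
\[H(x,p,t)=(1+s\cos2\pi t)(p-P)^2+b(x,t)(p-P)\]
consists of four hyperbolic periodic orbits, and
$\phi_\ep(\frac5{12},0)-\phi_\ep(-\frac1{12},0)$ accumulates both at $P/2$ and
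at $-P/2$ as $\ep\to0$.
\end{mainB}
Adding $\sum_{i\ge2}(p_i^2+\cos2\pi x_i-1)$ to $H$ gives such an example in
every dimension.

\begin{example}
Let $\cA^*$ be a finite union of periodic orbits, hyperbolic or not. The
Floquet subspaces give (PH), and the entropy is zero. Let $\mu_i$ be the
invariant probability on the $i$-th orbit and $y_i$ a point of its projection.
By (iii) and (K1), every limit satisfies
\[\phi_0=\max\{\phi_0(y_i)-h(\cdot,y_i):\lambda(\mu_i)=\min_k\lambda(\mu_k)\}.\]
When the orbits are hyperbolic, the graph of $G$ is tangent to the stable
manifold (Lemma \ref{green}). Then $G=-D^2h(\cdot,y_i)$ along the $i$-th orbit,
$\lambda(\mu_i)$ is the number $\lambda_i$ of \cite{GS}, and we recover the
main theorem of that paper.
\end{example}

\begin{example}\label{ex:mech}
Let $H=\frac12|p+P|^2+V(x,t)$, so that $\beta_\pm=1$, and assume (PH). The
graph of $G$ is Lagrangian and contains $E^s$, so it lies in $E^s\oplus E^c$.
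Volume on it changes at the rate $\tr G$. Hence $\lambda(\mu)$ is the integral
$\chi^+(\mu)$ of the sum of the positive Lyapunov exponents, and
\[\cP(\mu)=2\ent(\mu)-\chi^+(\mu).\]
Part (iii) applies in particular to every hyperbolic Aubry set, whatever its
entropy.
\end{example}

\begin{example}
Hypothesis (PH) cannot be omitted. On $\T^2$ take
$g=\sin2\pi x_1\sin2\pi x_2$, $b=(g_{x_2},-g_{x_1})-\frac14g\,Dg$ and
$H=|p|^2+b\cdot p$. Then $c(\ep)=0$ and $\phi_\ep=0$. The Mather measures come
from the invariant measures of $b$, and $b\cdot Dg=-\frac14g|Dg|^2$. So the
ergodic ones sit at the critical points of $g$, and the entropy is zero. At
such a point $\lambda$ is the sum of the positive real parts of the eigenvalues
of $Db$. This is $4\pi^2$ at a saddle and $2\pi^2$ at an extremum. Thus
$\max\cP=-2\pi^2\ne0$. Formula \eqref{rep} also fails for the maximizers.
Indeed $g^2/16$ is a subsolution, so the barrier from a saddle to an extremum
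is at least $1/16$.
\end{example}

\section{Uniform bounds and subsolutions}
Let $R_0$ bound the spatial Lipschitz constants of the elements of $\cS^+$ and
of the function in (K3), and let $R=R_0+1$. There is a $C^3$ Hamiltonian
$\tilde H$, equal to $H$ for $|p|\le R$ and independent of $(x,t)$ for large
$p$, which is uniformly convex and has bounded derivatives of orders two and
three. To obtain it, cut $H$ off between $|p|=R+1$ and $|p|=R+2$, and add a
sufficiently convex function of $|p|$ that vanishes on $[0,R]$ and is
eventually a quadratic polynomial. For $\tilde H$, equation \eqref{HJB} has a
classical periodic solution \cite{BS}, \cite{GS}. We call it $\phi_\ep$. For an
integer $T\ge1$ and $\nu\in(0,1]$, let $v^\nu$ solve
\begin{equation}\label{cauchy}
v_t+\nu\Delta v+\tilde H(x,Dv,t)=0\quad(0\le t\le T),\qquad
v(\cdot,T)=\phi_\ep(\cdot,0).
\end{equation}
By Schauder theory these equations may be differentiated twice in $x$.

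\begin{lemma}\label{lip}
There is $C_0$, independent of $\ep,\nu,T$, such that $D^2\phi_\ep\ge-C_0$ and
$D^2v^\nu\ge-C_0$. The family $(\phi_\ep)_{\ep\le1}$ is precompact modulo
constants, and its limits as $\ep\to0$ belong to $\cS^+$. For small $\ep$,
$\phi_\ep$ solves \eqref{HJB} for $H$, and up to constants it is the only
classical periodic solution.
\end{lemma}
\begin{proof}
Let $v$ be $\phi_\ep$ or $v^\nu$, and minimize $v_{ee}$ over $(x,t)$ and unit
vectors $e$. Unless the minimum is taken at the terminal time, the twice
differentiated equation gives there
\[\tilde H_{pp}Dv_e\cdot Dv_e+2\tilde H_{px}e\cdot Dv_e
+\tilde H_{xx}e\cdot e\le0.\]
So $|Dv_e|\le C_0$ at that point, which proves the first claim. Semiconvexity
and periodicity bound $Dv$. The constant $c(\ep)$ lies between the extreme
values of $H(x,0,t)$. Hence $\partial_t\phi_\ep+\ep\Delta\phi_\ep$ is bounded,
and equicontinuity in $t$ follows.

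Let $\tilde u$ be a limit and $u\in\cS^+$. Both solve the first order equation
for $\tilde H$, with the same constant $0$ by the comparison principle. So do
the functions $u_k=\max(u,\tilde u+k)$, $k\in\R$. Enlarging $C_0$, we may
suppose that they are all $C_0$-semiconvex. If $g_1$ is a $C_0$-semiconvex
function on $\T^d$, evaluation along a subgradient gives
\begin{equation}\label{lipineq}
\Lip g_1\le\Lip g_2+2(C_0\|g_1-g_2\|_\infty)^{1/2}.
\end{equation}
Thus the spatial Lipschitz constant of $u_k$ is continuous in $k$. Whenever it
is at most $R$ we have $u_k\in\cS^+$, and then it is at most $R_0$. As $u_k=u$
for very negative $k$, we obtain $u_k\in\cS^+$ for all $k$, whence
$\tilde u\in\cS^+$. Now \eqref{lipineq} shows that $|D\phi_\ep|<R$ for small
$\ep$. Uniqueness follows from the strong maximum principle.
\end{proof}

Until the end of section \ref{sec:upper} we write $H$ and $L$ for $\tilde H$
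and its Lagrangian, while $h$, $\cS^+$ and $\cA^*$ keep their meaning. Limits
of subgradients of uniformly semiconvex functions are subgradients. So (K2) and
compactness give the following property.
\begin{enumerate}
\item[(C)] If $g\in C^1(\T^d)$ is $C_0$-semiconvex and uniformly close to
$u(\cdot,t)$ for some $u\in\cS^+$, and if $(x,t)$ is close to $\pi(\theta)$
with $\theta\in\cA^*$, then $(x,Dg(x),t)$ is close to $\theta$. This holds
uniformly in all the data.
\end{enumerate}
Below, $W$ is a standard Brownian motion in $\R^d$.

\begin{lemma}\label{sub}
Let $V$ be smooth and $u$ Lipschitz on $\T^{d+1}$, with
$u_t+H(x,Du,t)+V\le0$ almost everywhere. For every $\eta>0$ there is $C_\eta$
such that any process $dX=a\,dt+\sqrt{2\nu}\,dW$ with bounded adapted drift
satisfies
\[\E[u(X_t,t)-u(X_0,0)]\le\E\int_0^t\bigl(L(X_s,a_s,s)-V(X_s,s)\bigr)ds
+\eta+C_\eta\nu t.\]
In particular $c(\ep)\le C\ep$.
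\end{lemma}
\begin{proof}
Define
$u^r(x,t)=\min\{u(\gamma(t-r),t-r)+\int_{t-r}^t(L-V):\gamma(t)=x\}$. By the
semigroup property it is again a subsolution. It is Lipschitz, it is
semiconcave in $x$ with a constant depending on $r$, and
$|u^r-u|\le\eta/2$ for small $r$. By convexity, its mollification $w$ at scale
$\rho$ satisfies $w_t+H(x,Dw,t)+V\le C\rho$, and also $\Delta w\le C_\eta$.
Apply It\^o's formula to $w$, use $Dw\cdot a\le H+L$, and let $\rho\to0$.

For the drift $a=H_p(X,D\phi_\ep(X,t),t)$, It\^o's formula gives
$tc(\ep)=-\E\int_0^tL+O(1)$. Take $V=0$, $u\in\cS^+$, and let $t\to\infty$.
\end{proof}

\section{Green bundles}
Fix an orbit in $\cA^*$ and count time from its initial point. Let $I(\xi)$ be
the second variation of the action along its positive half. This is a
continuous quadratic form on $H^1((0,\infty),\R^d)$. Since there are no
conjugate points,
\begin{equation}\label{index}
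-G_na\cdot a=\min\{I(\xi):\xi(0)=a,\ \xi=0\text{ on }[n,\infty)\}\qquad(n\ge1),
\end{equation}
and the minimizer is a Jacobi field on $[0,n]$. The next lemma is known in the
autonomous case \cite{CI}, \cite{Ar}.

\begin{lemma}\label{green}
Assume {\rm(PH)}. Then $E^s$ is contained in the graph of $G$. If $\mu\in\fM$,
then at $\mu$-almost every point, $(a,Ga)\in E^c\oplus E^u$ implies $G^-a=Ga$.
\end{lemma}
\begin{proof}
By \eqref{index} and density, $-Ga\cdot a=\inf\{I(\xi):\xi(0)=a\}$. Let
$(\xi,\eta)$ be a linearized orbit in $E^s$. Integration by parts gives
\[I(\xi+\xi')=-\eta(0)\cdot\xi(0)-2\eta(0)\cdot\xi'(0)+I(\xi').\]
Take the infimum over $\xi'$ with $\xi'(0)=a$ and compare the terms linear in
$a$. This yields $\eta(0)=G\xi(0)$.

Put $\Gamma=G^--G\ge0$, and let $\sigma>0$ be the minimum of $1$ and of the
positive eigenvalues of $\Gamma$. Both $G$ and $G^-$ solve the Riccati equation
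along orbits. So a linearized orbit $(\xi,G\xi)$ satisfies
\[\frac d{dt}(\Gamma\xi\cdot\xi)=-H_{pp}\Gamma\xi\cdot\Gamma\xi
\le-\beta_-\sigma\,\Gamma\xi\cdot\xi.\]
The backward Birkhoff averages of $\sigma$ have a positive limit almost
everywhere. At such a point, $\Gamma\xi(0)\ne0$ forces $|\xi(t)|$ to grow
exponentially as $t\to-\infty$, which cannot happen in $E^c\oplus E^u$.
\end{proof}

\section{The lower bound}
We write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual
information. We need F\"ollmer's inequality (see \cite{Le}): if $\theta$ is
adapted, the relative entropy of the law of $W+\int\theta\,dt$ on $[0,T]$ with
respect to Wiener measure is at most $\frac12\E\int_0^T|\theta|^2dt$.

\begin{proof}[Proof of THEOREM A (i)]
Fix $\mu\in\fM$, $n\ge1$ and $\eta>0$. Let $Y_t$ be the position along a random
orbit with initial law $\mu_0$, independent of $W$, lifted so that
$Y_0\in[0,1)^d$. Let $J(\cdot,s)$ be the matrix Jacobi field along $Y$ with
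$J(s,s)=\mathrm{Id}$ and $J(s+n,s)=0$, extended by zero after time $s+n$. Define
\[X_t=Y_t-(1-t)_+Y_0+\sqrt{2\ep}\int_0^tJ(t,s)\,dW_s.\]
Then $X_0=0$ and $dX=a\,dt+\sqrt{2\ep}\,dW$, where for $t>1$
\[a_t=\dot Y_t+\sqrt{2\ep}\int_0^t\partial_tJ(t,s)\,dW_s.\]
Expand $L$ around $(Y,\dot Y)$. The action of $Y$ is bounded, by (K2). The
linear term has mean zero. The quadratic term is computed from It\^o's isometry
and \eqref{index}. For integer $T$ this gives
\begin{equation}\label{cost}
\E\int_0^TL(X,a,t)\,dt=-\ep T\int\tr G_n\,d\mu+O(1+\ep^{3/2}T).
\end{equation}
Let $p_t=D\phi_\ep(X_t,t)$, $b_t=H_p(X_t,p_t,t)$ and
\[\mathcal B_t=L(X_t,a_t,t)-L(X_t,b_t,t)-p_t\cdot(a_t-b_t)\ge0.\]
It\^o's formula and \eqref{HJB} give
\begin{equation}\label{verif}
Tc(\ep)=\E\int_0^T\mathcal B_t\,dt-\E\int_0^TL(X,a,t)\,dt+O(1).
\end{equation}
Let $t>1$. Outside an event whose probability is exponentially small in
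$1/\ep$, the point $(X_t,a_t)$ lies in any prescribed neighbourhood of
$(Y_t,\dot Y_t)$. By (C) and Lemma \ref{lip}, so does $(X_t,b_t)$. Since
$L_{vv}=H_{pp}^{-1}$, we get, uniformly in $t>1$,
\begin{equation}\label{breg}
\E\mathcal B_t\ge\frac{\E|a_t-b_t|^2}{2(\beta_++\eta)}-o(\ep).
\end{equation}

The path $X$ is the image of $W+(2\ep)^{-1/2}\int(a-b)\,dt$ under the solution
map of the stochastic equation with drift $H_p(x,D\phi_\ep,t)$ and initial
point $0$. This map does not depend on $Y$. Moreover $\mathsf I(X;Y)$ is at
most the mean relative entropy of the law of $X$ given $Y$ with respect to any
fixed measure. So F\"ollmer's inequality, applied conditionally on $Y$, gives
\[\mathsf I(X|_{[0,T]};Y)\le\frac1{4\ep}\E\int_0^T|a-b|^2dt.\]
Let $\alpha$ be a finite partition of $\T^d$ whose boundaries are null for the
law of $Y_0$. The probability that $\alpha(X_k)\ne\alpha(Y_k)$ tends to zero
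with $\ep$, uniformly in the integer $k\ge1$. By Fano's inequality,
\begin{align*}
\mathsf I(X|_{[0,T]};Y)&\ge\mathsf H(\alpha(Y_1),\dots,\alpha(Y_T))
-\sum_{k=1}^T\mathsf H(\alpha(Y_k)\mid\alpha(X_k))\\
&\ge T(\ent(\mu,\alpha)-o(1)),
\end{align*}
where $\ent(\mu,\alpha)$ is the entropy of the process $\alpha(Y_k)$. Combine
this with \eqref{cost}, \eqref{verif} and \eqref{breg}. Letting $T\to\infty$
and then $\ep\to0$,
\[\liminf_{\ep\to0}\frac{c(\ep)}\ep\ge
\frac{2\ent(\mu,\alpha)}{\beta_++\eta}+\int\tr G_n\,d\mu.\]
Since $\cA^*$ is a graph, $\ent(\mu,\alpha)\to\ent(\mu)$ as the diameter of
$\alpha$ tends to zero. Finally let $n\to\infty$ and $\eta\to0$.
\end{proof}

\section{Partially hyperbolic Aubry sets}\label{sec:upper}
We now assume (PH) and prove (ii). Pass to a subsequence along which
$c(\ep_j)/\ep_j$ tends to its upper limit, which is finite by (i) and Lemma
\ref{sub}. We drop the index $j$. Unless otherwise stated, limits refer to
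$j\to\infty$ with all other parameters fixed, and $o_P(1)$ denotes a term that
tends to zero in probability.

We begin by differentiating with respect to the viscosity, as in Evans' adjoint
method \cite{E}, over a horizon $o(1/\ep)$. A discount plays a similar part in
\cite{MNT}, for nondegenerate wells of a potential. Set
\[\de=\|\phi_\ep-\phi_0\|_\infty,\qquad T=\lceil(\de+\ep)^{1/2}/\ep\rceil,\qquad
\ell=\lceil\sqrt T\,\rceil.\]
Then $\ep T\to0$, $\de=o(\ep T)$ and $\ell\ge\ep^{-1/4}$. For the solution
$v=v^\nu$ of \eqref{cauchy}, let
\[dX=H_p(X,Dv(X,t),t)\,dt+\sqrt{2\nu}\,dW,\]
with $X_0$ uniformly distributed on $\T^d$. Put $Z_t=(X_t,Dv(X_t,t))$,
$\Zb_t=(Z_t,t\bmod1)$ and $Q_t=D^2v(X_t,t)$.

\begin{lemma}\label{choice}
One can choose $\nu\in(\ep^4,\ep)$ so that $\|v^\nu-\phi_0\|_\infty\to0$ and
\[\frac{c(\ep)}\ep\le\frac1T\,\E\int_0^T\tr Q_t\,dt+o(1).\]
\end{lemma}
\begin{proof}
The function $w=\partial_\nu v^\nu$ solves
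$w_t+\nu\Delta w+H_p\cdot Dw=-\Delta v^\nu$ and vanishes at time $T$. Hence
$w\ge-dC_0T$ and
\[\int w(x,0)\,dx=\E\int_0^T\tr Q_t\,dt.\]
We have $v^\ep=\phi_\ep+c(\ep)(T-t)$. As $\nu\to0$, $v^\nu$ tends to the
solution of the first order terminal problem, which is within $\de$ of
$\phi_0$. The lower bound on $w$ therefore gives
$|v^\nu-\phi_0|\le\de+C\ep T$ for all $\nu\le\ep$.

Comparison with the mollification of $\phi_0$ at scale $\ep^2$ gives
$v^{\ep^4}\le\phi_0+\de+C\ep^2T$. Thus
\[\int(v^\ep-v^{\ep^4})(x,0)\,dx\ge Tc(\ep)-o(\ep T),\]
and the mean value theorem provides $\nu$.
\end{proof}

Fix this $\nu$. With the derivatives of $H$ evaluated at $\Zb_t$, It\^o's
formula gives
\begin{gather}
\E[v(X_t,t)-v(X_0,0)]=\E\int_0^tL(X_s,H_p,s)\,ds,\label{value}\\
dZ=(H_p,-H_x)\,dt+\sqrt{2\nu}\,(dW,Q\,dW),\label{dZ}\\
dQ=-(QH_{pp}Q+QH_{px}+H_{xp}Q+H_{xx})\,dt+d(\text{martingale}).\label{dQ}
\end{gather}
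Since $\E\tr Q_0=\int\Delta v(x,0)\,dx=0$ and $Q_T\ge-C_0$, the trace of
\eqref{dQ} yields
\begin{equation}\label{L2}
\E\int_0^T|Q_t|^2dt\le CT.
\end{equation}
Let $S$ be uniformly distributed on $[0,T-\ell]$ and independent of $(X_0,W)$.
Put $S_n=\lceil S\rceil+n$. By \eqref{dZ}, \eqref{L2} and Gronwall's lemma,
\begin{equation}\label{track}
\E\sup_{0\le t\le n}|\Zb_{S+t}-\psi^t(\Zb_S)|^2\le C_n\nu .
\end{equation}
Passing to a subsequence, we suppose that the law of $\Zb_S$ converges to a
probability $\mu$.

\begin{lemma}\label{conc}
Let $\cU$ be a neighbourhood of $\cA^*$. The expected time that $\Zb$ spends
outside $\cU$ during $[0,T]$ is bounded, and so is the expected number of
integers $k\in[0,T)$ with $\Zb_k\notin\cU$. Moreover $\mu\in\fM$, and
\eqref{rep} holds.
\end{lemma}
\begin{proof}
Take $u$ from (K3) and a smooth $V$, positive outside $\cA$, with
$0\le V\le-u_t-H(x,Du,t)$. Lemma \ref{sub} and \eqref{value} give
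$\E\int_0^TV(X_t,t)\,dt\le C$. With (C), this proves the first bound. The drift
of $X$ is bounded. So if $(X_k,k)$ is at distance at least $r$ from $\cA$, then
with conditional probability at least $\frac12$ it stays at distance at least
$r/2$ for a time comparable to $r$. The second bound follows.

Thus $\mu$ is supported in $\cA^*$. It is invariant by \eqref{track}, because
the laws of $S$ and $S+t$ differ by $o(1)$ in total variation.

Now let $u$ denote the right side of \eqref{rep}. By (K1), $u\in\cS^+$ and
$u\le\phi_0$, with equality on $\pi(\supp\mu)$. Since $\nu T\to0$, Lemma
\ref{sub} with $V=0$ and \eqref{value} give
\[\E(v-u)(X_0,0)\le\E(v-u)(X_S,S)+o(1).\]
In the limit $\int(\phi_0-u)(x,0)\,dx\le0$. So $u$ and $\phi_0$ agree at
integer times. Being forward solutions, they agree everywhere.
\end{proof}

By \eqref{L2}, along a further subsequence there is a symmetric matrix
$\Qb\in L^2(\mu)$ such that
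\begin{equation}\label{weak}
\E[Q_{S+t}\,g(\Zb_{S+t})]\to\int\Qb g\,d\mu
\end{equation}
for every continuous $g$ and fixed $t\ge0$. Adding a bounded $o_P(1)$ term to
$g$ does not change the limit. Put $K=\Qb-G$. Lemma \ref{choice} and \eqref{L2}
give $\lim c(\ep)/\ep\le\int\tr K\,d\mu-\lambda(\mu)$. So it remains to show
that
\begin{equation}\label{goal}
\int\tr K\,d\mu\le\frac2{\beta_-}\ent(\mu).
\end{equation}
The matrix $K$ measures the noise that enters the unstable directions. We shall
see that this noise can be read from the itinerary of $Z$, and that the
information in the itinerary is bounded by the entropy.

Let $e_t=(\xi_t,\eta_t)$, $t\ge S$, solve the linearized Hamilton equations
with coefficients evaluated at $\Zb_t$, the initial value being a bounded
continuous function $e$ of $\Zb_S$. Functions given only on $\cA^*$ are
extended continuously. On time intervals of fixed length $e_t$ is bounded, and
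by \eqref{track}, $e_{S+t}=D\psi^t(\Zb_S)e_S+o_P(1)$. Put
$\zeta_t=Q_t\xi_t-\eta_t$. From \eqref{dQ},
\begin{equation}\label{ric}
d(\zeta\cdot\xi)=-H_{pp}\zeta\cdot\zeta\,dt+d(\text{martingale}).
\end{equation}

\begin{lemma}\label{between}
$G\le\Qb\le G^-$ holds $\mu$-almost everywhere.
\end{lemma}
\begin{proof}
Let $a:\cA^*\to\R^d$ be continuous. By \eqref{ric},
$\E[\zeta_S\cdot\xi_S]\ge\E[\zeta_{S+n}\cdot\xi_{S+n}]$. If $e=(a,G_na)$, then
$\xi_{S+n}=o_P(1)$, and \eqref{weak} gives $\int(\Qb-G_n)a\cdot a\,d\mu\ge0$.
If $e$ is the vertical field that $D\psi^n$ maps to $(a,G_{-n}a)$, the same
inequality gives $\int(\Qb-G_{-n})a\cdot a\,d\mu\le0$. Let $n\to\infty$.
\end{proof}

Let $\rho>0$ be a small number, depending only on $H$, to be specified in Lemma
\ref{shadow}. Choose a finite partition $\alpha$ of $\T^d\times\{|p|\le R\}$,
where $Z$ takes its values by \eqref{lipineq}, into cells of diameter at most
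$\rho$ with $\mu_0$-null boundaries. Let
\[\mathbf a=(\alpha(Z_0),\dots,\alpha(Z_{T-1}))\]
be the itinerary. Let $\cG$ be the $\sigma$-algebra generated by $S$, $X_0$,
$W|_{[0,S]}$ and $\mathbf a$.

\begin{lemma}\label{info}
For $0<r\le1$,
\[\limsup\E\bigl|\E[W_{S+r}-W_S\mid\cG]\bigr|^2\le2r^2\ent(\mu).\]
\end{lemma}
\begin{proof}
Let $\cF_s$ be generated by $X_0$ and $W|_{[0,s]}$, and let
$m_s=\E[W_{s+r}-W_s\mid\cF_s,\mathbf a]$. A probability with mean $m$ has
relative entropy at least $|m|^2/2r$ with respect to the law of $W_r$. Hence
\[\frac{\E|m_s|^2}{2r}\le\mathsf I(W_{s+r}-W_s;\mathbf a\mid\cF_s)
\le\mathsf H(\mathbf a\mid\cF_s)-\mathsf H(\mathbf a\mid\cF_{s+r}).\]
Integration in $s$ gives
$\int_0^{T-\ell}\E|m_s|^2ds\le2r^2\mathsf H(\mathbf a)$.

We bound $\mathsf H(\mathbf a)$ as in Misiurewicz's proof of the variational
principle. By subadditivity and concavity of entropy, for fixed $n$,
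\[\frac1T\mathsf H(\mathbf a)\le
\frac1n\mathsf H\bigl(\alpha(Z_{S_0}),\dots,\alpha(Z_{S_{n-1}})\bigr)+o(1).\]
By \eqref{track}, $(Z_{S_0},\dots,Z_{S_{n-1}})$ converges in law to an orbit
segment of $f$ with initial law $\mu_0$. Letting $j\to\infty$ and then
$n\to\infty$, we get $\limsup\mathsf H(\mathbf a)/T\le\ent(\mu)$.
\end{proof}

Fix $0<\beta<\beta_-$, and let $\cU$ be the neighbourhood of $\cA^*$ on which
$H_{pp}>\beta$.

\begin{lemma}\label{shadow}
Let $e=(a,Ga)$ be a continuous section of $E^s$, let $n\ge1$, and put
\[M=\int_S^{S_n}1_\cU(\Zb_t)\,\zeta_t\cdot dW_t.\]
Then
\begin{gather}
\limsup_{n\to\infty}\limsup_{j\to\infty}\E M^2\le
\frac1\beta\int Ka\cdot a\,d\mu,\label{var}\\
\lim_{n\to\infty}\limsup_{j\to\infty}\|M-\E[M\mid\cG]\|_{3/2}=0.\label{meas}
\end{gather}
\end{lemma}
\begin{proof}
Choose $1<\Lambda_0<\Lambda$, with $\log\Lambda$ smaller than the rates of
contraction and expansion in (PH). The constants $C$ in this proof do not
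depend on $n$. Since $Q\ge-C_0$, \eqref{ric} gives
\[\beta\,\E M^2\le\E[\zeta_S\cdot\xi_S]+C\,\E|e_{S_n}|^2
\le\int Ka\cdot a\,d\mu+C\Lambda^{-2n}+o(1),\]
which proves \eqref{var}.

Let $y$ belong to the slice $t=0$ of $\cA^*$. Decompose a vector at $y$ as
$w=w^u+w^{cs}$, with $w^u\in E^u$ and $w^{cs}\in E^s\oplus E^c$, and define
\[q_y(w)=\sum_{k\ge0}\Lambda^k|Df^{-k}w^u|
-\sum_{k\ge0}\Lambda_0^{-k}|Df^kw^{cs}|.\]
This function is continuous, and it is homogeneous and Lipschitz in $w$. With
$\kappa=(\Lambda+\Lambda_0)/2>1$ and some $c>0$, it satisfies
\begin{equation}\label{cone}
q_{f(y)}(Df\,w)\ge\kappa\,q_y(w)+c|w|,\qquad |w|\le q_y(w)+C|w^{cs}|.
\end{equation}

Let $W'$ be a copy of $W$ that is conditionally independent of $W$ given $\cG$,
and let $Z'$, $M'$ be the corresponding objects. Then $Z'=Z$ on $[0,S]$, and
the two paths have the same itinerary. So $w_k=Z_k-Z_k'$ has length at most
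$\rho$ for every integer $k<T$. Put
\[r_k=|Z_{k+1}-f(Z_k)|+|Z'_{k+1}-f(Z'_k)|.\]
By \eqref{dZ} and \eqref{L2}, $\|r_{S_i}\|_2\le C\sqrt\nu$ for
$0\le i\le\ell-1$. Let $y_k$ be a measurably chosen point of the slice of
$\cA^*$ nearest to $Z_k$. By Lemma \ref{conc} and Chebyshev's inequality, the
event
\[|Z_k-y_k|\le\rho\quad\text{and}\quad r_k\le\rho\qquad
\text{for }S_0\le k\le S_{\ell-1}\]
has probability $1-O(\ell/T+\ell\nu)=1-o(1)$. On this event, for
$S_0\le k<S_{\ell-1}$,
\[w_{k+1}=Df(y_k)w_k+O(\rho|w_k|+r_k),\qquad y_{k+1}=f(y_k)+O(\rho).\]
We take $\rho$ so small that \eqref{cone} then implies
$q_{y_{k+1}}(w_{k+1})\ge\kappa\,q_{y_k}(w_k)-Cr_k$. Since the $w_k$ are
bounded, iteration gives
\[q_{y_{S_n}}(w_{S_n})\le C\sum_{i=n}^{\ell-2}\kappa^{n-i}r_{S_i}
+C\kappa^{n-\ell}.\]
The sum has $L^2$ norm at most $C\sqrt\nu$. The last term is $o(\sqrt\nu)$,
because $\nu>\ep^4$ and $\ell\ge\ep^{-1/4}$.

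Next let $y\in\cA^*$ be nearest to $\Zb_S$ among the points with the same time
coordinate, and put
\[N=\int_S^{S_n}D\psi^{S_n-t}(\psi^{t-S}y)\,(dW_t,Q_t\,dW_t).\]
Define $N'$ in the same way from $W'$. Linearizing \eqref{dZ} with the help of
\eqref{track} gives
\[(2\nu)^{-1/2}w_{S_n}=N-N'+o_P(1).\]
By It\^o's isometry, the component $N^{cs}$ at $\psi^{S_n-S}y$ has $L^2$ norm at
most $C\sqrt n\,\Lambda_0^n$. Also $y_{S_n}=\psi^{S_n-S}y+o_P(1)$. So the second
inequality in \eqref{cone} shows that
\[|N-N'|\le\Xi+o_P(1),\qquad\text{where }\|\Xi\|_2\le C\sqrt n\,\Lambda_0^n.\]
The symplectic form $\Omega((\xi,\eta),(\xi',\eta'))=\xi\cdot\eta'-\eta\cdot\xi'$
is invariant under $D\psi^t$, and $\zeta_t\cdot dW=\Omega(e_t,(dW,Q\,dW))$.
Hence
\[M=\Omega(D\psi^{S_n-S}e(y),N)+o_P(1),\]
and likewise for $M'$. It follows that $|M-M'|\le C\Lambda^{-n}\Xi+o_P(1)$.
Since $M$ is bounded in $L^2$,
\[\limsup_j\|M-M'\|_{3/2}\le C\sqrt n\,(\Lambda_0/\Lambda)^n.\]
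By Jensen's inequality $\|M-\E[M\mid\cG]\|_{3/2}\le\|M-M'\|_{3/2}$, and
\eqref{meas} follows.
\end{proof}

\begin{proof}[Proof of THEOREM A (ii) and (iii)]
Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Take $d$ continuous
sections $(a^k,Ga^k)$ of $E^s$, and let $M=(M^1,\dots,M^d)$ be the
corresponding variables of Lemma \ref{shadow}. Put $B=W_{S+r}-W_S$, with
$0<r\le1$. By It\^o's isometry and \eqref{weak},
\[\E[M\cdot B]=\sum_k\E\int_S^{S+r}1_\cU(\Zb_t)\,\zeta^k_t\cdot\mathbf e_k\,dt
\longrightarrow r\sum_k\int Ka^k\cdot\mathbf e_k\,d\mu+o(r),\]
where $o(r)$ refers to $r\to0$ and does not depend on $n$. On the other hand,
\[\E[M\cdot B]\le\|M\|_2\,\|\E[B\mid\cG]\|_2+\|M-\E[M\mid\cG]\|_{3/2}\|B\|_3.\]
Apply Lemmas \ref{info} and \ref{shadow}. Letting in turn $j\to\infty$,
$n\to\infty$, $r\to0$ and $\beta\to\beta_-$, we obtain
\[\sum_k\int Ka^k\cdot\mathbf e_k\,d\mu\le
\Bigl(\frac{2\ent(\mu)}{\beta_-}\sum_k\int Ka^k\cdot a^k\,d\mu\Bigr)^{1/2}.\]
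By approximation this holds for bounded measurable sections of $E^s$. Take for
$(a^k,Ga^k)$ the $E^s$ component of $(\mathbf e_k,G\mathbf e_k)$. By Lemma
\ref{green}, $\mathbf e_k-a^k$ lies in the kernel of $G^--G$ almost everywhere.
By Lemma \ref{between} it lies in the kernel of $K$. Both sums therefore equal
$\int\tr K\,d\mu$. This proves \eqref{goal}, and with it (ii).

Under the hypotheses of (iii), parts (i) and (ii) give
\[\sup_\fM\cP\le\liminf\frac{c(\ep_j)}{\ep_j}\le
\limsup\frac{c(\ep_j)}{\ep_j}\le\cP(\mu)\]
for every convergent sequence $\phi_{\ep_j}$. With Lemma \ref{lip}, this proves
the first two assertions. If $y'$ is in the static class of $y$, then (K1) gives
$\phi_0(y')-h(\cdot,y')=\phi_0(y)-h(\cdot,y)$. So \eqref{rep} identifies every
limit of $\phi_\ep-\phi_\ep(y)$ as $-h(\cdot,y)$. Finally, a unique maximizer
of the affine functional $\cP$ is ergodic, and so lies over one static class.
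\end{proof}

\section{An analytic Hamiltonian with no limit}
The notation of this section is independent of the previous proofs. The vector
field $b$ will have two sinks, and the limit will depend on which of them has
the smaller rate of escape. As in \cite{LTY}, the two competitors are perturbed
with opposite signs. The oscillation has a different origin, namely the cycling
discovered by Day \cite{D} (see also \cite{BG}): the phase at which a diffusion
crosses an unstable periodic orbit turns like $\log\ep$. The time dependent
mass makes the rates sensitive to this phase. The proof consists in building
barriers accurate enough to detect the effect.

\subsection*{The Hamiltonian}
The function $u(x)=\cos4\pi x-\frac12$ vanishes at $x_0=-\frac1{12}$ and
$x_1=\frac1{12}$ modulo $\frac12$. Define
\begin{gather*}
U_0(x)=\kappa\int_{x_0}^xu,\qquad\chi=u^2\sin2\pi x,\qquad
X=x+\gamma\chi(x)\cos2\pi t,\\
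U=U_0(X),\qquad b=-U_x-X_t/X_x,\qquad a=1+s\cos2\pi t.
\end{gather*}
We shall take $\kappa$ large, then $\gamma>0$ small, and then $s\ne0$ small. Put
\[S=U_0(x_1)=\kappa\Bigl(\frac{\sqrt3}{4\pi}-\frac1{12}\Bigr),\quad P=\frac S8,
\quad\alpha=U_0''(x_0)=-U_0''(x_1),\quad\om=\frac{2\pi}\alpha.\]
The function $b$ is analytic on $\T^2$, and
\begin{equation}\label{eik}
U_t+U_x^2+bU_x=0.
\end{equation}
As $\gamma\to0$, both $-b/U_0'$ and $(b+2U_x)/U_0'$ tend uniformly to $1$. At
the zeros of $u$ we have $b=0$ and $b_x=-U_0''$. The translation by
$(\frac12,\frac12)$ preserves $b$ and changes $s$ into $-s$. Since
$U_0(x_1-\frac12)=S+\kappa/4>4S$, we can fix $x_-\in(x_1-\frac12,x_0)$ with
$U(x_-,t)\ge3S$ for all $t$.

Let $H=a(p-P)^2+b(p-P)$, whose Lagrangian is $(v-b)^2/4a+Pv$. The flow is
complete because $|H_t|\le C(H+C)$. For $\theta=2P/\kappa<\frac14$, the function
$\theta U_0+Px$ is periodic, and
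\[H(x,\theta U_0'+P,t)=\theta U_0'^2\,(a\theta+b/U_0')<0\]
away from the zeros of $u$. The constant curves at these four zeros have zero
action. So the critical value is zero and they make up the Aubry set. They are
hyperbolic, since the linearized equations are triangular with diagonal entries
$\pm\alpha$.

The function $w=(\phi_\ep-Px)/\ep$ on $\R\times\mS^1$ solves
\[\cN[w]:=\cL w+\ep aw_x^2=\Lambda,\qquad
\cL=\partial_t+\ep\partial_x^2+b\,\partial_x,\qquad\Lambda=c(\ep)/\ep.\]
Its derivative $w_x$ is a periodic solution of the linear equation
$q_t+\ep q_{xx}+((b+\ep aw_x)q)_x=0$. Run backwards, this equation strictly
decreases the $L^1$ norm of data that change sign. So $w_x$ has the sign of its
mean:
\begin{equation}\label{mono}
w_x\le0,\qquad\ep w(x+1,t)=\ep w(x,t)-P.
\end{equation}

\subsection*{Transport equations}
Define smooth functions $\xi$ and $\zeta$, with positive $x$-derivatives, by
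$U=\xi^2/2$ for $x_1-\frac12<x<x_1$ and $U=S-\zeta^2/2$ for
$x_0<x<x_0+\frac12$. Put
\[y=\xi/\sqrt\ep,\qquad z=\zeta/\sqrt\ep,\qquad
\cD=\partial_t+(b+2U_x)\partial_x.\]
We have $\xi_x^2=\alpha$ at $x_0$ and $\zeta_x^2=\alpha$ at $x_1$. By
\eqref{eik}, $\cD\xi=\xi\xi_x^2$ and $\cD\zeta=-\zeta\zeta_x^2$. For $k\in\Z$,
there are smooth functions $M_k$ and $N_k$ on the respective domains with
\begin{align*}
\cD M_k+\xi\xi_{xx}M_k&=ik\om\xi_x^2M_k,& M_k(x_0,t)&=e^{2\pi ikt},\\
\cD N_k-\zeta\zeta_{xx}N_k&=ik\om\zeta_x^2N_k,& N_k(x_1,t)&=e^{2\pi ikt}.
\end{align*}
Indeed, $\cD\log(e^{-2\pi ikt}M_k)$ is prescribed and vanishes on the circle
$x=x_0$. We integrate it along the backward flow of $\cD$, which converges to
that circle exponentially, with all derivatives. For $N_k$ we use the forward
flow. For smooth $E(x)$ and $g$, direct computation gives, on compact subsets of
the domains,
\begin{align}
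\cL[EM_kg(y)]={}&EM_k\xi_x^2(g''-yg'+ik\om g)+(\cD E)M_kg\notag\\
&+O(\sqrt\ep\,|g'-yg|+\ep|g|),\label{Lsink}\\
\cL[EN_kg(z)]={}&EN_k\zeta_x^2(g''+zg'+ik\om g)+(\cD E)N_kg\notag\\
&+O(\sqrt\ep\,|g'+zg|+\ep|g|).\label{Lsource}
\end{align}
With $\cT=\cD+U_{xx}$ we also have
\begin{equation}\label{wkb}
\cL[Ae^{U/\ep}]=(\cT A+\ep A_{xx})e^{U/\ep}.
\end{equation}
On the strip $\Sigma=(x_0,x_1)\times\mS^1$, the operator $\cT$ annihilates
\[A_k=\xi^{-1-ik\om}M_k\qquad\text{and}\qquad B_k=|\zeta|^{-1+ik\om}N_k.\]

Let $\tau=\int_0^Xdx/U_0'(x)$, so that $\cD\tau=X_x^2$. Along an orbit of $\cD$
in $\Sigma$, the function $t-\tau$ has a limit $\vartheta$ in the past and a
limit $\vartheta'$ in the future. Quotients of solutions of $\cT A=0$ are
constant on orbits. Letting $x\to x_0$, we find that $A_k/A_0$ is a unimodular
constant times $e^{2\pi ik\vartheta}$, and that $\vartheta\bmod1$ is a smooth
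coordinate on the circle of orbits. Letting $x\to x_1$, we find $|B_1|=B_0$.
Thus any smooth solution of $\cT A=0$ has an expansion $A=\sum_k[A]_kA_k$, the
series for $A/A_0$ being uniformly convergent. Clearly $[B_0]_0>0$.

\begin{lemma}\label{melnikov}
If $\kappa$ is large and $\gamma>0$ is small, then $[B_1]_0\ne0$.
\end{lemma}
\begin{proof}
Put $l=-X_t/X_x$. By \eqref{eik}, $\cD U_x=-b_xU_x$. So $\cT A=0$ implies
$\cD(U_xA)=-l_xU_xA$. Along an orbit, $U_xA_0\to\sqrt\alpha$ in the past, and
$U_xB_1$ tends in the future to a unimodular constant times
$\sqrt\alpha\,e^{2\pi i\vartheta'}$. Also
$\vartheta'-\vartheta=\int(1-X_x^2)\,dt$. Up to that constant, therefore,
\[[B_1]_0=\int_0^1\exp\Bigl(2\pi i\vartheta+
\int_\R\bigl(l_x+2\pi i(1-X_x^2)\bigr)dt\Bigr)d\vartheta,\]
where the inner integral is taken along the orbit $\vartheta$. To first order
in $\gamma$, the inner integrand is
$\gamma\chi'(x)(2\pi\sin2\pi t-4\pi i\cos2\pi t)$, with $t=\vartheta+\tau$. It
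decays exponentially at both ends. Hence the expression equals
\[-\frac{\pi i\gamma}\kappa\int_{x_0}^{x_1}\frac{\chi'(x)}{u(x)}
\exp\Bigl(-\frac{2\pi i}\kappa\int_0^x\frac1u\Bigr)dx+o(\gamma).\]
As $\kappa\to\infty$, the last integral tends to
$\int\chi'/u=-2\pi\int_{x_0}^{x_1}u\cos2\pi x\,dx<0$.
\end{proof}

\subsection*{Profiles}
For the sink, we define $g_k$ by
\[g_k'(y)=\int_0^\infty\rho^{-ik\om}e^{y\rho-\rho^2/2}d\rho.\]
Integration by parts shows that $g_k''-yg_k'+ik\om g_k$ is constant, and equal
to $1$ if $k=0$. We take $g_0(0)=0$, and for $k\ne0$ we choose the primitive for
which the constant is $0$. For $y\le0$, $g_k'$ is bounded. For $y>0$, up to
rapidly decreasing terms, $e^{-y^2/2}g_k$ is the convolution of
$\rho^{-1-ik\om}1_{\rho>1}$ with $e^{-\rho^2/2}$. So as $y\to+\infty$,
\begin{equation}\label{gasy}
e^{-y^2/2}g_k\sim\sqrt{2\pi}\,y^{-1-ik\om},\qquad
(e^{-y^2/2}g_k)^{(n)}=O(y^{-1-n}).
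\end{equation}

For the source, let $\mathsf N$ be a standard Gaussian variable, with density
$\varphi$, and put
\begin{gather*}
W_0(z)=\log\int_z^\infty\varphi,\qquad m=-W_0',\qquad W_1=mF,\\
F(z)=\int_0^1\rho^{-i\om}\,\E\,m\bigl(\rho z+\sqrt{1-\rho^2}\,\mathsf N\bigr)d\rho.
\end{gather*}
The function $m$ is the inverse Mills ratio. It satisfies $m'=m(m-z)$. Its
derivatives are bounded, and both $m$ and its derivatives have Gaussian decay at
$-\infty$. By Mehler's formula, $F$ is a resolvent of the Ornstein-Uhlenbeck
operator applied to $m$, namely $F''-zF'+(i\om-1)F=-m$. It follows that
\begin{equation}\label{Weq}
W_0''+zW_0'=-m^2,\qquad W_1''+zW_1'+i\om W_1=2mW_1'-m^2.
\end{equation}
For $z\ge0$ we have $m\asymp1+z$, $|W_0|\asymp m^2$, $|F|\le Cm$ and
$|F'|\le C$. For $z\to-\infty$, the substitution $\rho\mapsto\rho/|z|$ and
dominated convergence give $F^{(n)}=O(|z|^{-1-n})$ and
$|z|^{1-i\om}F\to C_\om$, where
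\[C_\om=\int_0^\infty\rho^{-i\om}\,\E\,m(\mathsf N-\rho)\,d\rho.\]
This number is positive at $\om=0$, so it is nonzero for large $\kappa$.
Consequently $|W_1|\le C|W_0|$ and $|W_1'|\le Cm$ on $\R$, and as
$z\to-\infty$,
\begin{equation}\label{Wasy}
W_0/\varphi\sim-|z|^{-1},\quad W_1/\varphi\sim C_\om|z|^{i\om-1},\quad
(W_k/\varphi)^{(n)}=O(|z|^{-1-n}).
\end{equation}

\subsection*{Barriers}
From now on $\ep$ tends to zero along a geometric sequence on which
$\sigma=C_\om\ep^{-i\om/2}$ is constant. The argument of $\sigma$ can be
prescribed at will. For small $s$, of either sign, put
\[A=B_0-s\re(\sigma B_1)>0,\qquad r=r_s=\frac\alpha{2\pi}[A]_0\,e^{-S/\ep}.\]
Define the real functions
\begin{align*}
w_0&=-\frac{e^{-S/\ep}}{2\pi}\sum_{|k|\le k_0}[A]_k\,\ep^{-ik\om/2}M_k\,g_k(y),\\
w_1&=N_0W_0(z)+s\re\bigl(N_1W_1(z)\bigr).
\end{align*}
Let $\eta=\pm|s|^{3/2}$ and $E=1+\eta(1-x)$, so that $\cD E=-\eta(b+2U_x)$. Let
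$\beta(x)$ be a smooth function with values in $[0,1]$, equal to $1$ for
$x\le x_0/2$ and to $0$ for $x\ge x_1/2$. On $\Omega=[x_-,x_1+\de]\times\mS^1$
set
\[w^\eta=\beta\Bigl(Ew_0-\frac{\eta r}{2\alpha}e^{y^2/4}\Bigr)+(1-\beta)Ew_1.\]
Let $\Omega_-$ be the part of $\Omega$ where $x<x_0$ and $y\le-R$.

\begin{lemma}\label{barrier}
Let $s\ne0$ be small. If $\de$ is small, $k_0$ and then $R$ are large, and
finally $\ep$ is small, then:
\begin{enumerate}
\item[(a)] $\eta^{-1}(\cN[w^\eta]+(1+2\eta)r)>0$ on $\Omega\setminus\Omega_-$;
\item[(b)] $\eta^{-1}\cN[w^\eta]\ge c\,m(z)^2$ for $x\ge x_1$, with $c>0$;
\item[(c)] $-w^\eta/\eta\asymp re^{y^2/4}$ and
$\operatorname{sign}(\eta)\,\cL w^\eta\ge r+|w^\eta|$ on $\Omega_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The region $x\ge x_1/2$.} Here $w_1\asymp-|W_0|$. By \eqref{Lsource},
\[\cN[Ew_1]=\mathcal Q+(\cD E)w_1+\mathcal R,\]
where $\mathcal R$ collects the remainders, and $\mathcal Q$ collects the first
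terms of \eqref{Lsource} and the nonlinear term. By \eqref{Weq},
$\mathcal Q=O(m^2)$. Put $E_1=E(x_1)=1+\frac{11}{12}\eta$ and
$V=\re(e^{2\pi it}W_1')=O(m)$. For $|x-x_1|\le\de$,
\begin{align*}
\mathcal Q/\alpha&=E_1(2smV-am^2)+E_1^2a(m-sV)^2+O(\de+\sqrt\ep)m^2\\
&=\bigl(E_1(E_1-1)(1+O(s))+O(s^2)+O(\de+\sqrt\ep)\bigr)m^2.
\end{align*}
Since $s^2\ll|\eta|$, we get $\mathcal Q/\eta\ge cm^2$ there. The other two
terms are $O(\de+\sqrt\ep)m^2$ for $z\ge0$, and $O(\sqrt\ep)$ for
$-R\le z\le0$. This proves (b), and (a) for $z\ge-R$.

For $z\le-R$ we have $\eta^{-1}(\cD E)w_1\ge c\sqrt\ep\,|z||W_0|$, while
\eqref{Wasy} gives $\mathcal R=O(\sqrt\ep/|z|+\ep)|W_0|$. So for large $R$ the
former term absorbs $\mathcal R$. It is exponentially larger than $r$, and also
than $m^2$ where $x\le x_1-\de$. Thus (a) holds in this region.

\emph{The region $x_0/2\le x\le x_1/2$.} Let
$\hat A=\sum_{|k|\le k_0}[A]_kA_k$ and $\tilde A=\beta\hat A+(1-\beta)A$. By
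\eqref{gasy} and \eqref{Wasy},
\[w^\eta=-\sqrt{\ep/2\pi}\;e^{(U-S)/\ep}\bigl(E\tilde A+o(1)\bigr),\]
with an error that tends to zero in $C^2$. Moreover
\[\cT(E\tilde A)=-\eta(b+2U_x)\tilde A+E(\cD\beta)(\hat A-A).\]
Take $k_0$ so large that $\hat A/A_0$ is positive and that the first term
dominates. By \eqref{wkb},
$\eta^{-1}\cL w^\eta\ge c\sqrt\ep\,e^{(U-S)/\ep}$. This is exponentially larger
than $r$ and than the nonlinear term, so (a) holds.

\emph{The region $x\le x_0/2$.} By \eqref{Lsink} and a direct computation for
$e^{y^2/4}$,
\begin{multline*}
\cL w^\eta=-\bigl(1+\tfrac{13}{12}\eta+O(\xi)\bigr)r+(\cD E)w_0
+\frac{\eta r}{2\alpha}\Bigl(\xi_x^2\Bigl(\frac{y^2}4-\frac12\Bigr)
-\frac{\xi\xi_{xx}}2\Bigr)e^{y^2/4}\\
+r\sum_{|k|\le k_0}O(\sqrt\ep\,|g_k'-yg_k|+\ep|g_k|).
\end{multline*}
For $|y|\le R$ the nonlinear term is $O(r^2)$. Since
$(\frac{y^2}4-\frac12)e^{y^2/4}\ge-\frac12$, the left side of (a) is at least
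$(2-\frac{13}{12}-\frac14-o(1))r>0$.

For $y\ge R$, \eqref{gasy} gives $w_0\asymp-re^{y^2/2}/y$, so
$\eta^{-1}(\cD E)w_0\ge c\,\xi|w_0|$. For large $R$ this absorbs the term
$O(\xi)r$ and the remainder, which is $O(\sqrt\ep/y+\ep)|w_0|$. For small $\ep$
it also absorbs the nonlinear term $O(y^2w_0^2)$, because $w_0$ is exponentially
small. The term containing $e^{y^2/4}$ has the sign of $\eta$. Hence (a) holds.

For $y\le-R$, both $w_0$ and $\cL[Ew_0]$ are $O(ry^2)$. For large $R$ the terms
containing $e^{y^2/4}$ dominate, so that
$\eta^{-1}\cL w^\eta\ge cry^2e^{y^2/4}$, and (c) follows.
\end{proof}

\begin{lemma}\label{rates}
Let $\eta=|s|^{3/2}$. For small $\ep$ in the sequence,
$\Lambda\ge-(1+2\eta)r_s$. If moreover $\Lambda>-(1-3\eta)r_s$ for all small
$\ep$ in the sequence, then $\ep w(x_0+\frac12,t)-\ep w(x_0,t)\to0$ for all $t$.
\end{lemma}
\begin{proof}
Let $\Theta(x)$ be smooth and nondecreasing, with $\Theta=0$ for
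$x\le x_1+\de/2$ and $\Theta(x_1+\de)=2P$. Put $\underline w=w^\eta-\Theta/\ep$.
Then
\[\cN[\underline w]=\cN[w^\eta]-\Theta''
+\ep^{-1}\Theta'\bigl(a\Theta'-b-2a\ep w^\eta_x\bigr).\]
For $x\ge x_1+\de/2$, both $b$ and $-\ep w_x^\eta$ equal
$\alpha(x-x_1)(1+O(|s|+\de)+o(1))$, so the last term is nonnegative. Also
$\cN[w^\eta]\ge c/\ep$ there, by (b). With (a) and (c), we get
$\cN[\underline w]\ge-(1+2\eta)r$ on $\Omega$. Now $\ep\underline w$ tends to
$-\infty$ at $x_-$, tends to $0$ at $x_0$, and is at most $-2P$ at $x_1+\de$. By
\eqref{mono}, the minimum of $w-\underline w$ is interior. At that point
$\Lambda=\cN[w]\ge\cN[\underline w]$, which is the first assertion.

For the second, define
\[\tilde w=\begin{cases}w^{-\eta}&\text{if }w^{-\eta}\le0,\\
\frac12\log(1+2w^{-\eta})&\text{if }w^{-\eta}>0,\end{cases}
\qquad\overline w=2\log(e^{\tilde w/2}+\ep).\]
Where $w^{-\eta}>0$, the bound $a\le2$ gives
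$\cN[\tilde w]\le\cL w^{-\eta}/(1+2w^{-\eta})$. Outside $\Omega_-$ we have
$w^{-\eta}\le o(1)$. So (a) and (c) yield
$\cN[\tilde w]\le-(1-2\eta-o(1))r$. At a zero of $w^{-\eta}$ we read this
inequality for the smooth function $w^{-\eta}$, which touches $\tilde w$ from
above there. That is enough for the maximum principle below. Since
$a\ge\frac12$,
\[\cN[\overline w]\le\frac{e^{\tilde w/2}}{e^{\tilde w/2}+\ep}\,\cN[\tilde w].\]
For $x\le x_1$ the fraction is $1-O(\ep)$. For $x\ge x_1$ it is at least
$ce^{-C\de^2/\ep}$, which is much larger than $r$ if $C\de^2<S$, and there
$\cN[\tilde w]\le-c$ by (b). Hence $\cN[\overline w]\le-(1-3\eta)r<\Lambda$ on
$\Omega$, and the maximum of $w-\overline w$ is taken on the boundary.

At $x_-$, (c) gives $\ep\overline w\ge S/4-o(1)$, while $\overline w\to0$ at
$x_0$. Since $P=S/8$, \eqref{mono} shows that the maximum is taken at a point
$(x_1+\de,t_\ep)$. As $\overline w\ge2\log\ep$, it follows that
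\[\ep w(x_1+\de,t_\ep)\ge\max_t\ep w(x_0,t)-o(1).\]
Let $\phi_0\in\cS^+$ be any limit along the sequence, and put
$\psi_0=\phi_0-Px$. By \eqref{mono}, $\psi_0$ attains its maximum over
$\{x\ge x_0\}$ at a point with $x=x_1+\de$. Follow a forward calibrated curve of
$\phi_0$ from that point. Along it $\psi_0$ increases at the rate
$(\dot x-b)^2/4a$. So as long as $x\ge x_0$, we have $\dot x=b$ and $\psi_0$
keeps its maximal value. The curve therefore stays in $(x_1,x_0+\frac12)$ and
tends to $x_0+\frac12$. Thus $\psi_0(x_0+\frac12,t)$ equals the maximum for
every $t$, and by \eqref{mono} it equals $\psi_0(x_0,t)$. The compactness in
Lemma \ref{lip} completes the proof.
\end{proof}

\begin{proof}[Proof of THEOREM B]
Let $s>0$ be small and $\eta=s^{3/2}$. The function $w(x+\frac12,t+\frac12)$
solves the problem for $-s$, with the same $\Lambda$. So Lemma \ref{rates}
applies to both signs, and
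\[r_{\pm s}=\frac\alpha{2\pi}\bigl([B_0]_0\mp s\re(\sigma[B_1]_0)\bigr)e^{-S/\ep}.\]
By Lemma \ref{melnikov} we can choose the sequence so that $\sigma[B_1]_0$ is
real and negative. Then $r_s\ge(1+cs)r_{-s}$, with $c>0$ independent of $s$.
For small $s$ this gives
\[\Lambda\ge-(1+2\eta)r_{-s}>-(1-3\eta)r_s.\]
Hence $\ep w(x_0+\frac12,0)-\ep w(x_0,0)\to0$, that is,
$\phi_\ep(x_0+\frac12,0)-\phi_\ep(x_0,0)\to P/2$.

Along a sequence with $\sigma[B_1]_0>0$ the roles of $s$ and $-s$ are exchanged,
and $\ep w(x_0+1,0)-\ep w(x_0+\frac12,0)\to0$. Since $\phi_\ep$ is periodic,
this means that $\phi_\ep(x_0+\frac12,0)-\phi_\ep(x_0,0)\to-P/2$.
\end{proof}

\end{document}
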